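\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\makeatletter\@addtoreset{equation}{section}\makeatother
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\bp}{\bar\psi}
\newcommand{\vf}{\varphi}

\begin{document}
\title{Geodesically Complete Plane-Symmetric Solitons of\\
Nonlinear Spinor and Scalar Fields in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-independent spinor and scalar fields in a static plane-symmetric
space-time. The spinor self-interaction $F$ depends on $S=\bp\psi$ and
$P=i\bp\gamma^5\psi$, and the scalar field may be linear, of Born--Infeld
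type, or absent. For a massive spinor and a wide class of negative $F$ we prove
that the system has infinitely many solitons, one or more for every winding
number of the chiral angle. No coupling is assumed small. The solutions are
geodesically complete and globally hyperbolic, their curvature vanishes at
infinity, and the spinor decays exponentially. Charge and spin per unit area
are finite. The total energy converges exactly when the scalar charge is zero
or exceeds an explicit critical value, and in the second case it is positive.
For homogeneous $F$ of degree at least two we obtain a complete criterion:
solitons exist if and only if the spinor is massive and $F$ is negative
definite.
\end{abstract}

\noindent{\bf Key words:} nonlinear spinor field, nonlinear scalar field,
plane-symmetric metric, soliton

\noindent{\bf PACS:} 03.65.Pm, 04.20.Jb, 04.40.-b

\section{Introduction}

Self-interacting spinor fields have long served as classical models of extended
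particles. In flat space-time their localized states were found numerically by
Finkelstein, LeLevier and Ruderman \cite{flr} and by Soler \cite{soler}.
Existence was proved later by shooting arguments \cite{cv,bcdm}. In one space
dimension such states are known in closed form \cite{cel,lkg}. Finster, Smoller
and Yau \cite{fsy} found self-gravitating states of a spherically symmetric
pair of fermions.

Plane symmetry has the advantage of being compatible with a single spinor.
Following Adomou and Shikin \cite{as}, Saha and Shikin \cite{ss} (see also
\cite{ss2}) coupled a spinor with self-interaction $F(I,J)$, where $I=S^2$ and
$J=P^2$, to a nonlinear scalar field and a plane-symmetric metric. They looked
for localized configurations with finite energy, charge and spin. They
integrated the equations for $F=F(I)$ and, after setting the mass to zero, for
$F(J)$ and $F(I\pm J)$. None of their examples combines a complete geometry
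with finite charge. In those of finite charge the axis normal to the symmetry
planes has finite proper length, and in those of infinite length the charge and
spin diverge.

Later work has not, to our knowledge, closed this gap. Regular walls of finite
energy were constructed in five dimensions by Dzhunushaliev and Folomeev
\cite{df} and by Cui and Liu \cite{cl}. Their self-interactions depend on $S$
alone, and in \cite{df} one spinor component grows exponentially at each end.
Schliemann and Sonnleitner \cite{sso} solved the linear problem in every
dimension. Without a cosmological constant their massive solution is singular.
It has also become clear that the off-diagonal Einstein equations strongly
restrict static spinor fields \cite{saha,brs,sso}, so these must be checked as
well.

The purpose of this paper is to show that the model of \cite{ss}, with its
original time-independent ansatz, does contain complete solitons, and to find
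out when. They lie in the sector not treated there, where the mass is nonzero
and $F$ depends on both invariants. Theorem~\ref{t:no} excludes solitons in the
sectors solved in \cite{ss}. Theorem~\ref{t:main}, the main result, constructs
them for every winding number and all couplings. Theorem~\ref{t:hom} gives a
necessary and sufficient condition for homogeneous $F$. The general plan of the
existence proof, shooting with a count of rotations, is that of \cite{cv,bcdm}.
The new difficulty is that the term which drains the flat-space first integral
is now a dynamical part of the metric and has no fixed sign.

\section{Fundamental equations and general relations}

We use the Lagrangian and the sign conventions of \cite{ss}:
\begin{equation}
\mathcal L=\frac{R}{2\kappa}
+\frac i2\bigl(\bp\gamma^\mu\nabla_\mu\psi-\nabla_\mu\bp\gamma^\mu\psi\bigr)
-mS+F(I,J)+\Psi(\Upsilon),\qquad
\Upsilon=\vf_{,\alpha}\vf^{,\alpha},\quad \kappa>0 .
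\end{equation}
The substitution $\psi\to\gamma^5\psi$ reverses the sign of $m$, so we take
$m\ge0$. Put
\begin{equation}
S=-n\cos\eta,\quad P=n\sin\eta,\qquad W=-F,\qquad
U=mS-F=W-mn\cos\eta .
\end{equation}
We call $\eta$ the chiral angle. The letters $S,P,n,\eta,\xi,u,j$ used as
subscripts of functions denote partial derivatives, and $c$ denotes a positive
constant. We assume throughout that $F(0)=0$ and that $F$, as a function of
$(S,P)$, has a locally Lipschitz gradient. Since $F$ is even in $S$ and in $P$,
\begin{equation}\label{small}
|\nabla W|\le cn,\qquad |W|\le cn^2\qquad\text{for bounded } n .
\end{equation}

For the scalar field put $\cE(u)=-\Psi(-u^2)$. We assume that $\cE$ is smooth
on an interval $|u|<u_0\le\infty$, that $\cE=u^2/2+O(u^4)$ and $\cE_{uu}>0$,
and that $\cE_u$ takes all real values. Its Legendre transform
$\Pi(j)=\max_u\,(ju-\cE(u))$ is then smooth, even and strictly convex, with
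$\Pi=j^2/2+O(j^4)$. The linear field has $\Pi=j^2/2$. The Born--Infeld field
$\Psi=(\sqrt{1+\sigma\Upsilon}-1)/\sigma$, $\sigma>0$, has
$\Pi=(\sqrt{1+\sigma j^2}-1)/\sigma$.

We write the metric in terms of the proper distance $l$:
\begin{equation}
ds^2=e^{2\rho}dt^2-dl^2-e^{2\beta}(dy^2+dz^2),\qquad
v=e^{\rho+2\beta},\quad \xi=\frac1v,\quad h=\frac{v'}{v}.
\end{equation}
All fields depend on $l$ only, and a prime means $d/dl$. The harmonic
coordinate $x$ of \cite{ss} is given by $dl=v\,dx$. The scalar equation
integrates to $v\,\cE_u(\vf')=q$, where $q$ is the scalar charge. Hence
$\vf'=\Pi_j(q\xi)$.

From now on $\gamma^a$ are the constant matrices of the diagonal tetrad:
\[
\gamma^0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\gamma^k=\begin{pmatrix}0&\sigma_k\\-\sigma_k&0\end{pmatrix},\quad
\gamma^5=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\quad
\Sigma=-\gamma^0\gamma^1\gamma^5=\begin{pmatrix}\sigma_1&0\\0&\sigma_1\end{pmatrix}.
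\]
For $\chi=v^{1/2}\psi$ the spinor equation reads
\begin{equation}\label{dirac}
\chi'=\bigl(i\gamma^1U_S-\gamma^1\gamma^5U_P\bigr)\chi .
\end{equation}
The matrix on the right is Hermitian. Taking its anticommutators with
$\gamma^0$, $i\gamma^0\gamma^5$ and $\Sigma$, and writing
$A=\psi^\dagger\Sigma\psi$, we get
\begin{equation}\label{bil}
(vS)'=2vU_PA,\qquad (vP)'=-2vU_SA,\qquad (vA)'=2v(SU_P-PU_S).
\end{equation}
In particular $v^2(A^2-S^2-P^2)$ is constant.

The diagonal components of the energy-momentum tensor are \cite{ss}
\begin{equation}\label{T}
T^0_0=T^2_2=T^3_3=W-nW_n+\cE(\vf'),\qquad T^1_1=U-\Pi(q\xi),
\end{equation}
and the corresponding Einstein equations are
\begin{equation}\label{ein}
2\beta''+3\beta'^2=-\kappa T^0_0,\quad
\beta'^2+2\rho'\beta'=-\kappa T^1_1,\quad
\rho''+\beta''+\rho'^2+\beta'^2+\rho'\beta'=-\kappa T^2_2 .
\end{equation}
The first and third give $v(\beta'-\rho')=B=\text{const}$, that is,
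\begin{equation}\label{rb}
\beta'=\tfrac13(h+B\xi),\qquad \rho'=\tfrac13(h-2B\xi).
\end{equation}
Define
\begin{equation}
G(\xi)=\frac{B^2\xi^2}{3\kappa}+\Pi(q\xi),\qquad
g(\xi)=\frac{G(\xi)}{\xi^2},\qquad
C=3\kappa g(0)=B^2+\tfrac32\kappa q^2 .
\end{equation}
By (\ref{rb}) and the identity $\cE+\Pi=j\Pi_j$, the first two equations
(\ref{ein}) are equivalent to
\begin{equation}\label{con}
h^2=3\kappa\,(G-U)
\end{equation}
together with $h'=\tfrac32\kappa(nU_n-\xi G_\xi)$.

We shall see that a soliton can always be taken to have $A=n>0$. In that case
put $\nu=vn$. Equations (\ref{bil}) and the equation for $h$ become
\begin{equation}\label{sys}
\eta'=2U_n,\qquad
(\ln\nu)'=-2m\sin\eta-\frac{2W_\eta}{n},\qquad
h'=\tfrac34\kappa\,n\eta'-\tfrac32\kappa\,\xi G_\xi,\qquad
\xi'=-h\xi .
\end{equation}
This is an autonomous, locally Lipschitz system for $(n,\eta,h,\xi)$ in the
region $n>0$, $\xi>0$. It implies
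\begin{equation}\label{Up}
U'=-h\,nU_n ,
\end{equation}
and therefore preserves the constraint (\ref{con}).

Conversely, take a solution of (\ref{sys}) and (\ref{con}). Obtain $\rho$,
$\beta$ and $\vf$ by quadratures, with $\rho+2\beta=-\ln\xi$, and set
\begin{equation}\label{psi}
\psi=\sqrt{n/2}\;\bigl(\sin\tfrac\eta2,\ \sin\tfrac\eta2,\
i\cos\tfrac\eta2,\ i\cos\tfrac\eta2\bigr)^T .
\end{equation}
This spinor has the prescribed $S$ and $P$, and $\psi^\dagger\psi=A=n$. With
$a_1=\sqrt\nu\sin\frac\eta2$ and $a_2=\sqrt\nu\cos\frac\eta2$, equation
(\ref{dirac}) reads $a_1'=U_Pa_1-U_Sa_2$, $a_2'=-U_Sa_1-U_Pa_2$. These are the
first two equations (\ref{sys}).

The off-diagonal Einstein equations hold too. Indeed $\Sigma\psi=\psi$, so a
rotation of the $(y,z)$ plane multiplies $\psi$ by a constant phase and leaves
$T_{\mu\nu}$ invariant. The only off-diagonal component that can survive is
$T_{01}$. The spin connection does not contribute to it, because
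$\gamma^0\gamma^1$ anticommutes with $\gamma^1$. The remaining term is
proportional to ${\rm Im}\,\chi^\dagger\chi'$, which vanishes because the
matrix in (\ref{dirac}) is Hermitian. Thus we obtain a solution of all the
field equations. It is $C^\infty$ if $F$ is $C^\infty$ away from the origin.

The charge, the spin along $l$ and the energy, per unit coordinate area, are
\begin{equation}\label{QSE}
Q=\int\psi^\dagger\psi\,e^{2\beta}dl=\int\chi^\dagger\chi\,e^{-\rho}dl,\qquad
S_1=\frac12\int A\,e^{2\beta}dl,\qquad
E=\int T^0_0\,e^{2\beta}dl .
\end{equation}
We call a solution, with an arbitrary four-component $\psi(l)$, a
\emph{soliton} if
\begin{itemize}
\item[(S1)] it is defined for all real $l$;
\item[(S2)] $\int e^{-\rho}dl$ diverges at both ends;
\item[(S3)] $\psi^\dagger\psi\to0$ as $l\to\pm\infty$, and $0<Q<\infty$.
\end{itemize}
Condition (S1) is necessary for geodesic completeness. Condition (S2) says that
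the optical metric $e^{-2\rho}[dl^2+e^{2\beta}(dy^2+dz^2)]$ is complete. A
static space-time is globally hyperbolic exactly when its optical metric is
complete \cite{kay}. The negative results below use only (S1)--(S3). The
solutions we construct have further properties.

\section{Analysis of the results}

We first derive what any soliton must look like at infinity. We then treat the
cases without solitons and the case in which they exist.

\subsection{Behavior of a soliton at spatial infinity}

By (S2), (S3) and (\ref{QSE}), $\liminf\chi^\dagger\chi=0$ at both ends. The
quantities $v|S|$, $v|P|$ and $v|A|$ do not exceed $\chi^\dagger\chi$. The
constant $v^2(A^2-S^2-P^2)$ is therefore zero.

Along a given solution, (\ref{bil}) is a linear system for $(vS,vP,vA)$ with
continuous coefficients. This vector thus vanishes everywhere or nowhere. If it
vanishes everywhere, (\ref{dirac}) becomes $\chi'=im\gamma^1\chi$, and
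$\chi^\dagger\chi=c_+e^{2ml}+c_-e^{-2ml}$ with $c_\pm\ge0$. This forces
$\psi=0$, contrary to (S3). Hence $A=\pm n\neq0$ everywhere. Equations
(\ref{bil}) are invariant under $(l,A)\to(-l,-A)$, so we may take $A=n$. Then
(\ref{sys}) holds, and at both ends
\begin{equation}\label{ends}
n\to0,\qquad \liminf\nu=0 .
\end{equation}

Now let $m>0$. By (\ref{small}), as $l\to\pm\infty$,
\[
\eta'=-2m\cos\eta+o(1),\qquad (\ln\nu)'=-2m\sin\eta+o(1).
\]
For large $|l|$, a given level of $\eta$ with $\cos\eta\ne0$ can be crossed in
one direction only. The levels $0$ and $\pi$ (mod $2\pi$) are crossed in
opposite directions. So $\eta$ is bounded and has limits at both ends, and
$\cos\eta$ vanishes at these limits. The signs of $\sin\eta$ are fixed by
(\ref{ends}). After a shift of $\eta$ by a multiple of $2\pi$,
\begin{equation}\label{wind}
\eta(-\infty)=-\frac\pi2,\qquad \eta(+\infty)=\frac\pi2+2\pi N,\qquad N\in\mathbb Z,
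\end{equation}
and $\nu$ decays exponentially at both ends. We call $N$ the \emph{winding
number}.

\subsection{Cases without solitons}

{\bf Case I: $m>0$ and $F$ vanishes on a ray from the origin.}
By evenness, $W=W_n=0$ on the rays $\eta=\pm\eta_*$ and $\eta=\pi\pm\eta_*$,
for some $\eta_*\in[0,\pi/2]$.

Let $\eta_*<\pi/2$. Then $\eta'=-2m\cos\eta_*<0$ at $\eta=-\eta_*$, and
$\eta'=2m\cos\eta_*>0$ at $\eta=-\pi+\eta_*$. The interval between these two
levels contains $-\pi/2$ and cannot be left as $l$ increases. This contradicts
(\ref{wind}).

Let $\eta_*=\pi/2$. Then $\nabla W=0$ on the axis $S=0$, so
$|W_n|\le cn|\cos\eta|$ for bounded $n$. Consequently
\[
(\cos\eta)'=2\sin\eta\,\bigl(m+O(n)\bigr)\cos\eta .
\]
Either $\cos\eta\equiv0$ and $\eta$ is constant, or $|\cos\eta|$ is positive
and increasing for large $l$. Both alternatives contradict (\ref{wind}).

\medskip\noindent
{\bf Case II: $W-nW_n>0$ for all $n>0$.}
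Here $T^0_0>0$, and the first equation (\ref{ein}) gives
\begin{equation}\label{concave}
\bigl(e^{3\beta/2}\bigr)''=-\tfrac34\kappa\,T^0_0\,e^{3\beta/2}<0 .
\end{equation}
A positive function on the whole line cannot be strictly concave.

\medskip\noindent
{\bf Case III: $m=0$ and $F=f(H)$.}
Here $f$ and $H(S,P)$ are continuously differentiable, and $H$ is homogeneous
of positive degree. The gradients of $U$ and $H$ are parallel, so (\ref{bil})
shows that $H(vS,vP)$ is constant. By (\ref{ends}) the constant is zero. Then
$H_n=0$ along the solution, and $\eta$ is constant. Moreover
$\nu'=2vf'(0)H_\eta$ cannot change sign. A positive monotone function cannot
satisfy (\ref{ends}) at both ends.

\medskip
A function of $I$, of $J$ or of $I-J$ vanishes on a ray, so Case I applies to
it. We have proved the following.

\begin{theorem}\label{t:no}
There is no soliton in Cases I--III, whatever the scalar field. In particular
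there is none for the linear spinor field, none for $F=f(I)$, $f(J)$ or
$f(I-J)$ with any mass, and none for $F=f(I+J)$ with $m=0$, where $f\in C^1$
and $f(0)=0$.
\end{theorem}

This covers every spinor model solved in \cite{ss} whose $F$ is regular at
$\psi=0$. The remaining example there, with a negative power of $S$, has finite
proper length and violates (S1).

\subsection{Massive spinor field with negative nonlinearity}

Let $m>0$ and $(B,q)\neq(0,0)$. Then $g$ is continuous and positive on
$[0,\infty)$, and $G$ increases strictly from $0$ to $\infty$. We assume
\begin{itemize}
\item[(H1)] $W>0$, \ $nW_n\ge2W$ \ and \ $|W_\eta|\le KW$ for all $n>0$, with a
constant $K$.
\end{itemize}
The function $\mu(n)=\min_\eta W/n^2$ is then positive and nondecreasing. We
also assume
\begin{itemize}
\item[(H2)] either (a) $\mu(n)\to\infty$ as $n\to\infty$, or (b) the scalar
field is linear or $q=0$.
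\end{itemize}
In case (b), $g$ is constant. Examples satisfying (H1) are
$F=-(\lambda_1I+\lambda_2J)^{d/2}$ with $\lambda_1,\lambda_2>0$ and $d\ge2$,
and finite sums of such terms. They satisfy (H2a) as soon as one exponent
exceeds $2$.

From (H1),
\begin{equation}\label{nUn}
nU_n\ge 2W-mn\cos\eta=U+W=2U+mn\cos\eta .
\end{equation}
Treating the two signs of $\cos\eta$ separately, we find that wherever $U\ge0$,
\begin{equation}\label{mono}
\eta'\ge2m|\cos\eta|,\qquad \eta'\ge\frac{2(U+W)}{n}>0,\qquad
\bigl|(\ln\nu)'+2m\sin\eta\bigr|\le K\eta' .
\end{equation}
We fix $n_*$ such that $U>0$ whenever $n\ge n_*$. Note also that $n$ is bounded
wherever $U$ is bounded above.

Fix $\eta_0\in\{0,\pi\}$. For $\xi_0>0$ consider the solution of (\ref{sys})
with
\begin{equation}\label{data}
\eta(0)=\eta_0,\quad h(0)=0,\quad \xi(0)=\xi_0,\quad n(0)=n_0,\qquad
U(n_0,\eta_0)=G(\xi_0).
\end{equation}
Along a ray, $U$ tends to $0$ at the origin and to $\infty$ at infinity, and
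$U_n>0$ wherever $U\ge0$. So $n_0$ exists, is unique and depends continuously
on $\xi_0$. The constraint (\ref{con}) holds.

Let $[0,L)$ be the largest interval on which the solution exists with $U>0$. On
it $\eta$ increases; let $\Theta\le\infty$ be its limit. We call the solution
\emph{controlled} if $\Theta<\infty$ and $\xi$ is bounded on $[0,L)$.

\begin{lemma}\label{l:alt}
A controlled solution is of one of two types.
\begin{itemize}
\item[(i)] $L<\infty$, the solution extends beyond $L$, and $U(L)=0$,
$U'(L)<0$, $h(L)>0$, $\cos\Theta>0$.
\item[(ii)] $L=\infty$, $\Theta=2\pi j+\pi/2$ for an integer $j$, and as
$l\to\infty$
\begin{equation}\label{asym}
\nu=\nu_\infty e^{-2ml}\bigl(1+o(1)\bigr),\quad \nu_\infty>0,\qquad
v'=\sqrt C+O(l^{-2}).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{con}), $0<U\le G(\xi)$ and $h^2<3\kappa G(\xi)$. So $n$ and $h$ are
bounded. By (\ref{sys}) and (\ref{small}), so are $(\ln n)'$ and $(\ln\xi)'$.

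If $L<\infty$, the solution stays in a compact part of the phase space. It
therefore extends beyond $L$, and $U(L)=0$. At $L$ we have $mn\cos\eta=W>0$,
$h^2=3\kappa G>0$ and $U'\le0$. Equation (\ref{Up}) then gives $h(L)>0$ and
$U'(L)<0$.

Let $L=\infty$. By (\ref{mono}), $|\cos\eta|$ is integrable, so $\cos\Theta=0$.
Also $(\ln\nu)'+2m\sin\eta$ is absolutely integrable. The constraint can be
written as
\begin{equation}\label{vp}
v'^2=3\kappa\,g(\xi)-3\kappa\,v^2U ,
\end{equation}
so $v$ grows at most linearly. If $\sin\Theta=-1$, then $\nu$ grows
exponentially and $n=\nu/v$ is unbounded, which is false. Hence
$\sin\Theta=1$. Since $1-\sin\eta\le|\cos\eta|$ for large $l$, the first
formula in (\ref{asym}) follows.

By (\ref{small}), $v^2U\le c\nu^2+mv\nu$, which is exponentially small. Thus
(\ref{vp}) keeps $|v'|$ away from zero for large $l$. As $v>0$, the sign of
$v'$ must be positive, and $\xi=O(1/l)$. Finally $3\kappa g(\xi)=C+O(\xi^2)$,
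which gives the second formula.
\end{proof}

The next lemma shows that strong compression forces many rotations.

\begin{lemma}\label{l:bound}
For every $\bar\Theta>0$ there is $M$ such that each controlled solution with
$\Theta\le\bar\Theta$ has $\xi\le M$ on $[0,L)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:alt}, $v$ attains its minimum on $[0,L)$ at a point $l_1$ with
$h(l_1)=0$. Denote values at $l_1$ by the subscript $1$. Since
$U(n_1,\eta_1)=G(\xi_1)$ and $G\to\infty$, it suffices to bound $n_1$. We may
assume $n_1\ge1$.

Put $\tau=l-l_1$, $c_1=e^{2m+K\bar\Theta}$ and
$c_2=\frac34\kappa c_1\bar\Theta$. For $0\le\tau\le1$ and $l<L$,
(\ref{mono}) gives
\[
\nu_1/c_1\le\nu\le c_1\nu_1 .
\]

Assume (H2a). Since $v\ge v_1$, we have $n\le c_1n_1$. Since $G_\xi\ge0$, we
have $h'\le\frac34\kappa n\eta'$, and so $h\le c_2n_1$. For $\tau\le1/n_1$ this
gives $n\ge c_3n_1$, where $c_3=e^{-c_2}/c_1$. If $c_3n_1\ge n_*$, then $U$
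cannot vanish on this interval, so $L>l_1+1/n_1$. Using
$\eta'\ge2n\mu(n)$ we obtain
\[
\bar\Theta\ge2c_3\,\mu(c_3n_1).
\]
This bounds $n_1$.

Assume (H2b). Now $\xi G_\xi=2G$, and (\ref{sys}), (\ref{con}) give
\[
v''=v(h'+h^2)=\tfrac34\kappa\,\nu\eta'-3\kappa vU\le\tfrac34\kappa\,\nu\eta' .
\]
Hence $v'\le c_2\nu_1$ and $n\ge n_1/[c_1(1+c_2n_1\tau)]$. Let
$\tau_0=\min\{1,(2c_1c_2n_*)^{-1}\}$. If $n_1\ge2c_1n_*$, then $n\ge n_*$ for
$\tau\le\tau_0$. So $L>l_1+\tau_0$, and
\[
\bar\Theta\ge2\mu(n_*)\int_0^{\tau_0}n\,d\tau
\ge\frac{2\mu(n_*)}{c_1c_2}\ln(1+c_2n_1\tau_0).
\]
Again $n_1$ is bounded.
\end{proof}

In the opposite regime, a solution that has expanded far enough cannot complete
another turn.

\begin{lemma}\label{l:esc}
There are $\delta>0$ and $v^\sharp>1/\delta$ with the following property.
Suppose that $l_1\in[0,L)$, $v(l_1)>v^\sharp$ and $h(l_1)\ge0$. Let $j$ be an
integer with $0\le2\pi j-\eta(l_1)\le2\pi$. Then $\xi<\delta$ and
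$\eta<2\pi j+\pi/3$ on $[l_1,L)$.
\end{lemma}

\begin{proof}
Choose $g_1,g_2>0$ such that $g_1\le g\le g_2$ and $\xi G_\xi\le g_2\xi^2$ for
$\xi\le1$. Put $D=\sqrt{3\kappa g_2}$. Where $U>0$ and $\xi\le1$, the
constraint gives
\[
|h|\le D\xi,\qquad |v'|\le D,\qquad n\le\bar n
\]
for a fixed $\bar n$. Where $U>0$ and $\cos\eta\ge\frac12$, we have $W>mn/2$.
By (\ref{small}) this implies $n\ge\underline n$ for a fixed
$\underline n>0$. Choose $\delta\in(0,1)$ so small that
\begin{equation}\label{delta}
\frac{\pi\kappa\underline n}{4}-\frac{\pi\kappa g_2\delta^2}{2m}>2D\delta .
\end{equation}

Suppose the claim fails. Let $l_2\in(l_1,L)$ be the first point at which
$\xi=\delta$ or $\eta=2\pi j+\pi/3$. On $[l_1,l_2]$ we have $\xi\le\delta$, and
$\eta$ increases by less than $3\pi$.

First let $\eta(l_2)=2\pi j+\pi/3$. While $\eta$ runs through
$[2\pi j,2\pi j+\pi/3]$ we have $\eta'\ge m$. This passage therefore takes a
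distance of at most $\pi/(3m)$. By (\ref{sys}), $h$ increases during it by at
least the left side of (\ref{delta}). This is incompatible with
$|h|\le D\delta$.

Now let $\xi(l_2)=\delta$, so that $h(l_2)\le0$. Let $v_*>v^\sharp$ be the
maximum of $v$ on $[l_1,l_2]$, attained at $l_*$. Because $h(l_1)\ge0$, we have
$h(l_*)=0$.

We claim that $U$ attains its minimum on $[l_*,l_2]$ at a point where $h=0$.
This is clear if the minimum is at $l_*$. At an interior minimum it follows
from (\ref{Up}). At $l_2$ we would have $U'\le0$, hence $h\ge0$, hence $h=0$.
At a zero of $h$ the constraint gives $U=G(\xi)\ge g_1/v_*^2$. By (\ref{mono}),
\[
\eta'\ge m|\cos\eta|+w\quad\text{on }[l_*,l_2],\qquad w=\frac{g_1}{\bar n v_*^2}.
\]
It follows that
\[
v_*-\frac1\delta\le D\,(l_2-l_*)
\le6D\int_0^{\pi/2}\frac{d\theta}{m\sin\theta+w}
\le\frac{3\pi D}{m}\ln\Bigl(1+\frac{m\bar n v_*^2}{g_1}\Bigr).
\]
This is false for all $v_*>v^\sharp$ if $v^\sharp$ is chosen large enough.
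\end{proof}

We can now carry out the shooting. Fix an integer $k$, with $k\ge0$ if
$\eta_0=0$ and $k\ge1$ if $\eta_0=\pi$. Let $\cA_k$ be the set of $\xi_0>0$ for
which the solution is controlled and $\Theta<2\pi k+\pi/2$.

\emph{The set $\cA_k$ is not empty.} If $\xi_0<1/v^\sharp$, apply
Lemma~\ref{l:esc} at $l_1=0$, with $j=0$ for $\eta_0=0$ and $j=1$ for
$\eta_0=\pi$. It gives $\xi_0\in\cA_k$.

\emph{It is bounded.} This follows from Lemma~\ref{l:bound}.

\emph{It is open.} At a solution of type (i), $U$ crosses zero transversally.
So $L$ and $\Theta$ vary continuously with $\xi_0$, and nearby solutions are
controlled. A solution of type (ii) in $\cA_k$ has $\Theta=2\pi j+\pi/2$ with
$j<k$. By (\ref{asym}) there is a point $l_1$ at which $v>v^\sharp$, $h>0$ and
$2\pi j<\eta<2\pi j+\pi/2$. Nearby solutions satisfy the same inequalities at
$l_1$ and have $U>0$ on $[0,l_1]$. By Lemma~\ref{l:esc} they are controlled,
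with
\[
\Theta\le2\pi(j+1)+\pi/3<2\pi k+\pi/2 .
\]

Let $\xi^*=\sup\cA_k$. As $\cA_k$ is open, $\xi^*\notin\cA_k$. Take any
$l<L(\xi^*)$. Solutions with $\xi_0$ near $\xi^*$ exist on $[0,l]$ and have
$U>0$ there. Those in $\cA_k$ obey $\eta<2\pi k+\pi/2$ and, by
Lemma~\ref{l:bound}, $\xi\le M$. These bounds pass to the limit in non-strict
form. The solution with $\xi_0=\xi^*$ is therefore controlled. Since
$\xi^*\notin\cA_k$, it has
\[
\Theta=2\pi k+\pi/2 .
\]
Then $\cos\Theta=0$, so this solution is of type (ii).

The system (\ref{sys}) and the data (\ref{data}) are invariant under
\[
(l,n,\eta,h,\xi)\to(-l,\,n,\,2\eta_0-\eta,\,-h,\,\xi).
\]
The solution thus exists on the whole line, with $n$ and $v$ even. The chiral
angle increases strictly, by $4\pi k+\pi-2\eta_0$ in total. The winding number
is $N=2k$ for $\eta_0=0$ and $N=2k-1$ for $\eta_0=\pi$. Every $N\ge0$ is
obtained in this way.

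\subsection{Geometry, charge, spin and energy}

Put $b=B/\sqrt C$, so that $|b|\le1$. By (\ref{asym}),
$v=\sqrt C\,|l|+O(1)$. Integrating (\ref{rb}), we find as $l\to\pm\infty$
\begin{equation}\label{kasner}
e^{\rho}\sim{\rm const}\cdot|l|^{(1\mp2b)/3},\qquad
e^{\beta}\sim{\rm const}\cdot|l|^{(1\pm b)/3}.
\end{equation}
Both exponents of $e^\rho$ lie in $[-\frac13,1]$. In particular (S2) holds, and
the space-time is globally hyperbolic.

Along an affinely parametrized geodesic, $k_0=e^{2\rho}\dot t$,
$k_2=e^{2\beta}\dot y$ and $k_3=e^{2\beta}\dot z$ are constant, and
\[
\dot l^{\,2}=k_0^2e^{-2\rho}-(k_2^2+k_3^2)e^{-2\beta}-\epsilon,\qquad
\epsilon\in\{1,0,-1\}.
\]
Hence $|\dot l|\le c(1+|l|)^{1/3}$. On a bounded parameter interval $l$ stays
bounded, and then so do all coordinates and velocities. Every timelike, null or
spacelike geodesic is therefore complete.

The components of the Riemann tensor in the static orthonormal frame are, up to
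sign, $\rho''+\rho'^2$, $\beta''+\beta'^2$, $\rho'\beta'$ and $\beta'^2$. We
have $h,\xi=O(|l|^{-1})$. Since $nU_n$ is exponentially small,
$h'=O(l^{-2})$. So the curvature is bounded and is $O(l^{-2})$.

By (\ref{asym}) and (\ref{kasner}), $Q=\int\nu e^{-\rho}dl$ is finite and
positive, and (S3) holds. Since $\Sigma\psi=\psi$, we have $S_1=Q/2$, and the
other two components of the spin vanish.

The spinor part of $T^0_0$ is $W-nW_n\le-W<0$, and it decays exponentially. If
$q=0$, then $E$ is finite and negative. If $q\ne0$, the scalar part satisfies
$\cE\sim q^2/(2Cl^2)$. By (\ref{kasner}), its integral converges at both ends
exactly when $|b|<\frac12$, that is, when $\kappa q^2>2B^2$. The same
inequality governs the massless solutions of \cite{ss}.

The sign of $E$ can also be found. With $r=e^\beta$, the first equation
(\ref{ein}) reads $\kappa T^0_0r^2=r'^2-2(rr')'$. For $|b|<\frac12$ we have
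$rr'\to0$ at both ends, and so
\begin{equation}\label{Epos}
E=\frac1\kappa\int_{-\infty}^{\infty}r'^2\,dl>0 .
\end{equation}

It remains to ask whether other values of $N$, or the pair $B=q=0$, can occur.
Take any soliton with $m>0$ under (H1). At $\eta=-\pi$ we have
$\eta'=2(W_n+m)>0$, so this level cannot be crossed downward. Hence $N\ge0$ in
(\ref{wind}).

If $B=q=0$, then $G\equiv0$, and (\ref{con}) gives $U\le0$. By (\ref{nUn}),
\[
v''=\tfrac32\kappa v\,(nU_n-2U)\ge\tfrac32\kappa v\,(W-U)>0 ,
\]
so $v$ is unbounded. On the other hand,
$v'^2=-3\kappa v^2U\le3\kappa mv\nu$. Thus $|(\sqrt v)'|\le c\sqrt\nu$, which
is integrable, and $v$ is bounded. This is a contradiction.

We collect the results of the last two subsections.

\begin{theorem}\label{t:main}
Let $\kappa>0$ and $m>0$ be arbitrary, and assume {\rm(H1)} and {\rm(H2)}. A
soliton with constants $B,q$ and winding number $N$ exists if and only if
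$(B,q)\neq(0,0)$ and $N\ge0$. For each such triple there is a soliton of the
form {\rm(\ref{psi})} with the following properties.
\begin{enumerate}
\item It is geodesically complete and globally hyperbolic. Its curvature is
bounded and is $O(l^{-2})$, and the metric obeys {\rm(\ref{kasner})}.
\item $\psi^\dagger\psi\sim{\rm const}\cdot|l|^{-1}e^{-2m|l|}$. The chiral
angle increases monotonically by $(2N+1)\pi$, so $S$ has exactly $2N$ zeros.
\item The charge $Q$ and the spin $S_1=Q/2$ are finite and nonzero.
\item The energy converges if and only if $q=0$ or $\kappa q^2>2B^2$. It is
negative in the first case. In the second it is positive and given by
{\rm(\ref{Epos})}.
\end{enumerate}
\end{theorem}

Two limits are worth noting. For $q=0$ there is no scalar field and $b=\pm1$.
One end then has the exponents $(1,0)$ of flat Rindler space in (\ref{kasner}),
and the other has the exponents $(-\frac13,\frac23)$ of Taub's vacuum
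\cite{taub}. For $B=0$ the metric is conformally flat and reflection symmetric,
and all exponents equal $\frac13$.

\subsection{Homogeneous nonlinearities}

Let $F$ be homogeneous of degree $d\ge2$ in $(S,P)$. If $m=0$, we are in
Case III with $H=F$. If $m>0$ and $F$ has a zero away from the origin, it
vanishes on a ray, and we are in Case I. If $F>0$ away from the origin, then
$W-nW_n=(d-1)F>0$, and we are in Case II.

The only remaining possibility is that $m>0$ and $F<0$ away from the origin.
Then (H1) holds, because $nW_n=dW$ and $W_\eta/W$ is a continuous function of
$\eta$ alone. Condition (H2) holds for every $q$ if $d>2$ or if the scalar
field is linear, and for $q=0$ in all cases. Theorem~\ref{t:main} now gives the
following criterion.

\begin{theorem}\label{t:hom}
Let $F$ be homogeneous of degree $d\ge2$ in $(S,P)$. Solitons exist if and only
if $m\neq0$ and $F<0$ for $(S,P)\ne(0,0)$. When this holds, there are
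geodesically complete solitons with finite energy, charge and spin for every
winding number $N\ge0$, at every value of $\kappa$.
\end{theorem}

For example, the quartic interaction $F=\lambda_1S^2+\lambda_2P^2$ admits
solitons exactly when $m\neq0$, $\lambda_1<0$ and $\lambda_2<0$. For
$F=-\lambda(S^2+P^2)$ and $\kappa=0$, the first two equations (\ref{sys}) with
constant $v$ have the solution
\[
n=\frac{m}{\lambda\cosh 2ml},\qquad \sin\eta=\tanh 2ml .
\]
This is the known zero-frequency soliton of the massive Thirring model
\cite{cel,lkg}, and it has $N=0$. Without gravity $U$ is conserved, so a
soliton must have $U\equiv0$ and hence $\cos\eta>0$ everywhere. The states with
$N\ge1$ therefore exist only because of the gravitational field.

\section{Conclusion}

The plane-symmetric system of nonlinear spinor and scalar fields admits
configurations that are geodesically complete, globally hyperbolic and
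localized, with finite energy, charge and spin. For homogeneous
self-interactions of degree at least two, they exist precisely when the spinor
is massive and the self-interaction is negative definite in both $S$ and $P$.
The mass term is thus essential, while the scalar field is not. A scalar charge
above the critical value does, however, make the total energy positive. If $y$
and $z$ are taken periodic, the quantities per unit area become finite totals.

Some negative energy density is unavoidable. By (\ref{concave}), $T^0_0\ge0$ on
the whole line would force $T^0_0\equiv0$. The solutions have been shown to
exist but are not given in closed form. We have not proved that they are unique
for given $(B,q,N)$, nor studied their stability. Degrees $1<d<2$, and degree
$d=2$ with a nonlinear scalar field of nonzero charge, are not covered by the
existence proof.

\end{document}
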